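# Tiling Space with 60000 Tetrahedra is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm can tell whether a given set of at most 60000 tetrahedra tiles three-dimensional space. There are no matching rules, and the result holds whether or not rotations and reflections are allowed. Džuklevski recently proved undecidability for an unbounded number of convex prototiles. Our result shows that a fixed number is enough, which answers a question of Yang and Zhang.

The proof also shows that all but one of the convex prototiles can be chosen in advance. The last one is a featureless stick, and the only input is its length.

## 1 Introduction

A finite set of prototiles *tiles* $\mathbb R^3$ if congruent copies of them cover $\mathbb R^3$ and have disjoint interiors. Not every prototile has to be used, and the tiles need not meet face to face.

Berger [1] proved that tiling the plane with Wang tiles is undecidable, and Golomb [8] showed how to replace their colors by bumps and dents. Ollinger [11] found that five prototiles suffice for undecidability. Demaine and Langerman [3] lowered this to three polygons, and Stade [12] to two. Undecidability is now also known for one polycube in space [4], for one disconnected polyomino [5], and for translates of two disconnected tiles in the plane [13].

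These constructions write the input on the boundaries of a few tiles, which become very complicated and far from convex. Yang and Zhang [14] asked whether, in some dimension, translational tiling with a fixed number of *convex* prototiles is undecidable. The strongest result so far is due to Džuklevski [7], who simulates each Wang tile with six convex polygons, so that the number of prototiles grows with the input. He also raises the question for a fixed number, and observes that cutting the known few-tile constructions into convex parts produces unboundedly many parts.

We answer the question in dimension three, using the simplest convex shapes:

**Theorem 1.** *It is undecidable whether a given set of at most $60000$ tetrahedra with rational vertices tiles $\mathbb R^3$. All but $38$ of the tetrahedra can be fixed in advance, and those $38$ can be replaced by a single convex polyhedron.*

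In particular, the $60000$-tuples of tetrahedra that tile cannot be classified by finitely many rational polynomial conditions on their vertices.

The convex polyhedron is a *stick* $S_n$, a square prism of length about $2n$ with beveled ends. We first prove a version of Theorem 1 in which the fixed tiles need not be convex:

**Theorem 2.** *There is a set $\mathcal C$ of at most $600$ polyhedra with rational vertices such that it is undecidable, given an integer $n\ge 2$, whether $\mathcal C\cup\{S_n\}$ tiles $\mathbb R^3$.*

We prove Theorem 2 in Section 2. In Section 3 we obtain Theorem 1 by cutting the tiles into tetrahedra that can only be put back together in one way.

Our starting point is the construction of Stade [12]. There, one long stick holds the entire input, numbers are stored as lengths of gaps, and the rows of a tiling run through a cyclic list of elementary operations that is written along the stick. A convex stick has no room for such writing, so we put the list into the base-$5$ digits of its length. The stick forces gaps of that length, and fixed tiles measure the gaps and carry out the operations. The third dimension lets information travel around the sticks.

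Several other ideas are borrowed. Gottesman and Irani [10] let a fixed tile set read its input from the size of a finite grid by means of a counter; see also the macro-tiles of [6]. Džuklevski [7] forces convex pieces to reassemble in the plane by choosing their angles generically. The use of sums of dihedral angles to control how tetrahedra meet is standard; see [2].

Whenever our prototiles tile, they tile by translations alone. This gives:

**Theorem 3.** *For each $D\ge 3$, it is undecidable whether translates of a given set of at most $60000$ convex polytopes tile $\mathbb R^D$. For $D=3$, the polytopes can be taken to be tetrahedra.*

Table 1 summarizes the results. We do not address the planar case of the question, which is the case emphasized in [7] and is posed separately in [14].

| Prototiles | Space | Motions | Earlier bound | This paper |
|---|---|---|---|---|
| Tetrahedra | $\mathbb R^3$ | isometries, or translations | none | $60000$, of which $38$ vary |
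| Convex polyhedra | $\mathbb R^3$ | isometries, or translations | none | $60000$, of which $1$ varies |
| Convex polytopes | $\mathbb R^D$, $D\ge4$ | translations | none | $60000$ |

*Table 1: Numbers of convex prototiles for which tiling is undecidable.*

## 2 Tiling with fixed polyhedra and one stick is undecidable

All of our polyhedra are homeomorphic to balls. A tiling with finitely many prototiles is locally finite. We label each tile, once and for all, with a prototile and an isometry that carries this prototile to the tile.

We will use the following *wedge rule*. Let $s$ be an edge of a tile. With finitely many exceptions, a point of $s$ is not a vertex of any tile, and every edge or face through the point contains a neighborhood of it in $s$. Near such a point, the tiles containing it are wedges with axis $s$. Each wedge has angle $\pi$ or a dihedral angle of a prototile, and these angles add up to $2\pi$.

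### 2.1 The stick and the cells

Set $\varepsilon=1/1000$. For $n\ge2$, let $h(z)$ be the distance from $z$ to the interval $[1,2n-1]$, and define
$$S_n=\{(x,y,z):\ h(z)\le\varepsilon,\ \ |x|+|y|\le 4\varepsilon-2h(z)\}.$$
This is a convex polyhedron with $16$ vertices and $14$ faces. It consists of a square prism of length $2n-2$, called the *shaft*, and a short *bevel* at each end. Its dihedral angles do not depend on $n$.

**Lemma 4.** *The stick $S_n$ does not tile $\mathbb R^3$ by itself.*

*Proof.* Up to signs, the face normals are $(1,1,0)$, $(1,1,2)$ and $(0,0,1)$. To two decimal places, the dihedral angles are $90^\circ$, $125.26^\circ$, $131.81^\circ$ and $144.74^\circ$.

At an edge with angle $131.81^\circ$, the wedge rule requires $228.19^\circ$ to be a sum of these four angles and $180^\circ$. One term is too little and three are too much. If there are two terms and one of them is $90^\circ$, then the other is $138.19^\circ$, which is not available. Any other two terms add up to more than $250^\circ$. ∎

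A *Wang cube* is a cube with a color on each face. A tiling by Wang cubes places one at each point of $\mathbb Z^3$, without rotation, so that touching faces agree. We use sets $\mathcal W$ in which every cube is either *ordinary* or a *floor*, and in which the colors on the four vertical faces record which. So each horizontal layer of a tiling consists entirely of ordinary cubes or entirely of floor cubes. The tiling is *$n$-regular* if the floor layers are exactly those with $z\equiv0\pmod n$.

We turn each cube of $\mathcal W$ into a polyhedron called a *cell*. Let $\delta=2-|x|-|y|$, and define two subsets of $[-1,1]^3$:

- The *ordinary core* consists of the points with $\delta\ge4\varepsilon$. It is a cube with its four vertical edges shaved off, and has $16$ vertices.
- The *floor core* consists of the points with $|z|\le1-\varepsilon$ or $\delta\ge4\varepsilon-2(1-|z|)$. It is a cube with a notch at each corner. It has $40$ vertices, obtained from $(1,1-4\varepsilon,1)$, $(1,1-2\varepsilon,1-\varepsilon)$ and $(1,1,1-\varepsilon)$ by changing signs and swapping $x$ with $y$.

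The six faces of a core that lie in faces of the cube are its *main faces*. Suppose that we center a core at each point of $2\mathbb Z^3$, using floor cores exactly when $z\in2n\mathbb Z$. Then the remaining space is exactly filled by translates of $S_n$.

Colors are represented by *keys*. For each standard basis vector $e$ and each color $c$, choose a triangle with rational corners in the plane $e^\perp$. It should be very close to an equilateral triangle with center $0$ and circumradius $1/10$. The key $K_{e,c}$ is the pyramid with this base and with tip $e/2$. By perturbing the bases, we arrange that:

- **(K1)** The face angles at the tips, three for each key, are all different.
- **(K2)** When a base is translated by $\pm e$ into a main face, none of its corners lies on a line through two other points that are corners of the base or vertices of that face.

To make the cell of a Wang cube, start with the appropriate core. For each $e$, let $c^+$ and $c^-$ be the colors facing $e$ and $-e$. Add the *spike* $K_{e,c^+}+e$, and carve out the *dent* $K_{e,c^-}-e$. Each cell contains the ball of radius $1/4$ about its center.

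The solid angles at the tips of the spikes are all close to $0.05$. At every other point of a cell or a stick, the solid angle is at least $\pi/2$. Indeed, the tangent cones of the cores and the stick all contain an octant, and away from the tips of the spikes, the tangent cone at a point of a spike or a dent contains a wedge of angle greater than $\pi/4$.

### 2.2 The scaffold

The dents force the cells to form a rigid scaffold with thin vertical tunnels. Only sticks can fill the tunnels, and this fixes the gap between consecutive floors.

**Lemma 5.** *If $\mathcal W$ has an $n$-regular tiling, then the cells and $S_n$ tile $\mathbb R^3$ by translations. If the cells and $S_n$ tile $\mathbb R^3$, then $\mathcal W$ has an $n$-regular tiling.*

*Proof.* Given an $n$-regular tiling, center the cell of the cube at $v$ at the point $2v$. Each spike fills the dent opposite to it, and sticks fill the rest of space.

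Conversely, consider any tiling by cells and sticks. By Lemma 4 it contains a cell. Move the tiling so that this cell is placed by the identity.

Let $p=-e/2$ be the tip of one of its dents, with key $K_{e,c}$. The tangent cones at $p$ of the other tiles fill the cone of the dent. Comparing solid angles, we see that there is just one such tile and that $p$ is the tip of one of its spikes. By (K1), that spike has key $K_{e,c}$, and each of its three edges at $p$ runs along the corresponding edge of the dent. So the tile is a cell placed by the translation $-2e$, and its color in direction $e$ is $c$.

By induction, there is a translated cell centered at $2v$ for each $v\in\mathbb Z^3$ with no positive coordinate, and the colors of adjacent cells agree. Call these cells the *scaffold*. In the open negative octant, the scaffold covers everything except for parts of the disjoint vertical prisms
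$$|x-x_0|+|y-y_0|\le4\varepsilon,\qquad x_0,y_0\text{ odd}.$$
The uncovered part of a prism is its *tunnel*. A tunnel has the full width of the prism in an ordinary layer. At heights strictly inside a floor layer, it is narrower or empty.

Choose odd negative integers $x_0,y_0,z_0$ whose absolute values are much larger than the diameters of the prototiles. Let $\Pi$ be the prism through $(x_0,y_0,z_0)$. This point lies in the tunnel of $\Pi$, so a tile $X$ containing it is not in the scaffold. The interior of $X$ is connected, so $X\subset\Pi$. A cell is too wide to fit in $\Pi$, so $X$ is a stick.

The shaft of $X$ is an $s\times s\times L$ box, where $s^2$ is the area of a horizontal section of $\Pi$, and $L>s$. If $(u_1,u_2,u_3)$ is the vertical unit vector written in the frame of this box, then the vertical projection of the box has area
$$sL(|u_1|+|u_2|)+s^2|u_3|.$$
This exceeds $s^2$ unless $u_1=u_2=0$. So the shaft is vertical and has the same horizontal section as $\Pi$.

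The same reasoning applies to any other tile that meets the tunnel near $X$. All such tiles are sticks on the axis of $\Pi$, so their ranges of heights have disjoint interiors. Hence $X$ fills the whole tunnel at each height strictly between its two ends. It follows that the shaft spans exactly $n-1$ ordinary layers, and that the two bevels lie in floor layers.

Since $z_0$ was any sufficiently negative odd integer, the sufficiently low floors occur exactly every $n$ layers. Thus the scaffold contains arbitrarily large boxes with the $n$-regular pattern of floors. By compactness, $\mathcal W$ has an $n$-regular tiling. ∎

### 2.3 Two-row patterns

It remains to find one set $\mathcal W$ for which the existence of an $n$-regular tiling is undecidable. It is convenient to reduce from a problem about bits.

For an array $b:\mathbb Z^2\to\{0,1\}$, define the *letter* at $(i,m)$ to be $2b(i,m-1)+b(i,m)$. The array *avoids* a word $P\in\{0,1,2,3\}^\ell$ if the letters at $(i,m),\dots,(i+\ell-1,m)$ never spell $P$.

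**Lemma 6.** *It is undecidable whether some array avoids all the words in a given nonempty list $P_1,\dots,P_M\in\{0,1,2,3\}^\ell$.*

*Proof.* By Berger's theorem [1], it is undecidable whether a given finite set of Wang tiles tiles the plane. Given Wang tiles $1,\dots,N$, encode tile $a$ as the horizontal string $11\,0^a\,1\,0^{N+1-a}$, of length $L=N+4$. In a concatenation of these codes, $11$ occurs only at the start of a code.

Let $\ell=3L$. Words of length $\ell$ correspond to windows of bits of width $\ell$ and height $2$. Allow a window if it occurs in the encoding of a correctly matched block of Wang tiles of width $4$ and height $2$. List all other words; the list includes $0^\ell$. The encoding of a Wang tiling avoids the list.

Conversely, suppose that an array avoids the list. Within each window, the occurrences of $11$ start in one residue class modulo $L$, which is the same in both rows. Comparing overlapping windows shows that this class is the same throughout the array, so the array splits into aligned codes. Every $2\times2$ block of codes lies in a window, so it is correctly matched. ∎

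Given such a list, let $n$ be the integer whose base-$5$ digits, starting from the least significant one, are
$$P_1\ 4\ P_2\ 4\ \cdots\ P_M\ 4. \tag{1}$$
We use this $n$ as the parameter of the stick.

### 2.4 Measuring the gap

The set $\mathcal W$ has two types of cubes, *counters* and *checkers*. Every cube has a bit $f$, which is $1$ for floor cubes, and a digit $d\in\{0,\dots,4\}$.

We call the faces in the directions $-x,+x,-y,+y,-z,+z$ left, right, front, back, bottom and top. The back color of a cube is $(f,d,\text{its own type})$, and the front color is $(f,d,\text{the other type})$. The left and right colors will both contain $f$ and $d$. The left, right, bottom and top colors also contain the type, which we omit from the notation.

So in a tiling, $f$ and $d$ are constant on each horizontal layer. The planes $y=\text{const}$, which we call *sheets*, consist alternately of counters and of checkers. A sheet has columns indexed by $x$ and rows indexed by $z$. A *band* consists of a floor row and the ordinary rows between it and the next floor above.

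A counter has left color $(f,d,c,r)$ and bottom color $(w,k,u)$. Here $c\in\{0,\dots,4\}$, and $r,w,k,u$ are bits. We include every cube that the following rules permit.

- If $f=0$, set $(w',k',u')=(w,k,u)$.
- If $f=1$, require $k=0$ and $w=u$. Set $k'=u'=1$, and choose the bit $w'$ freely.

The other two colors are then given by this table.

| Case | Requirement | Right color | Top color |
|---|---|---|---|
| $w'=0$ | none | $(f,\ d,\ (c+k')\bmod5,\ u')$ | $(0,\ \lfloor(c+k')/5\rfloor,\ r)$ |
| $w'=1$ | $c=d$ | $(f,\ d,\ 0,\ 0)$ | $(1,\ 0,\ r)$ |

There are $30$ possible triples $(w',c,d)$. This gives $30\cdot2^3=240$ ordinary counters and $30\cdot2^2=120$ floor counters.

**Lemma 7.** *Assign a digit to each row, and let the floor rows be the multiples of $n$. A sheet of counters with these floors and digits exists if and only if the digits of every band, read upward, are the base-$5$ digits of $n$ starting from the least significant one, followed by zeros.*

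*Proof.* Consider a band in such a sheet, and number its rows $0,\dots,n-1$. Within the band, $w'$ is constant on each column $i$. Call its value $w_i$, and say that the column is a *wall* if $w_i=1$.

Let $r(i,j)$ be the last entry of the right color in column $i$ and row $j$. The rules give
$$r(i,0)=1-w_i,\qquad r(i,j)=(1-w_i)\,r(i-1,j-1)\quad(1\le j<n).$$
The floor cube above column $i$ requires
$$w_i=r(i-1,n-1)=\prod_{t=1}^{n}(1-w_{i-t}).$$
So a column is a wall exactly when none of the previous $n$ columns is a wall. Equivalently, the walls occur every $n+1$ columns.

Read the entries $c$ along the side of a column as a base-$5$ number, with the least significant digit in row $0$. On the right side of a wall this number is $0$. Every other column adds $1$ to it, with $k$ acting as the carry. Since $n<5^n$, the left side of the next wall shows $n$. The requirement $c=d$ at a wall now gives the claimed digits.

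Conversely, given these digits, put a wall in every $(n+1)$st column of each band, and fill in the remaining entries as just described. The count never overflows, so the carry entering each floor from below is $0$, and all the requirements hold. ∎

### 2.5 Carrying out the operations

The checkers treat the digit of each row as an operation. A digit $d\le3$ compares a letter with $d$. The digit $4$ rejects if a whole word has been matched, and otherwise starts a new comparison.

A checker has left color $(f,d,t)$ and bottom color $(s,p,q)$, where $t,s,p,q$ are bits. Again we include every cube that the rules permit.

- If $f=0$, set $(s',p',q')=(s,p,q)$.
- If $f=1$, set $s'=1$ and $p'=q$, and choose the bit $q'$ freely.

The top color is $(t,p',q')$. The right color is $(f,d,t')$, where $t'$ is given by this table.

| Case | Requirement | Value of $t'$ |
|---|---|---|
| $d\le3$ | none | $1$ if $s'=1$ and $2p'+q'=d$, and $0$ otherwise |
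| $d=4$ | $s'=0$ | $1$ |

There are at most $10\cdot8=80$ ordinary checkers and at most $160$ floor checkers.

**Lemma 8.** *Let $n$ be given by (1), and assign floors and digits to the rows as in Lemma 7. A sheet of checkers with these floors and digits exists if and only if some array avoids $P_1,\dots,P_M$.*

*Proof.* In a sheet, the bits $p'$ and $q'$ are constant on each column of a band. Let $b(i,m)$ be the value of $q'$ in column $i$ of band $m$. Then $p'=b(i,m-1)$, so $2p'+q'$ is the letter of $b$ at $(i,m)$.

Conversely, any array $b$ determines all the colors. Indeed, within a band, we have $s'(i,0)=1$ and $s'(i+1,j+1)=t'(i,j)$. The only question is whether the requirement $s'=0$ holds in the rows with digit $4$.

Suppose that the word $P$ of the list occupies rows $j,\dots,j+\ell-1$ of band $m$. Either $j=0$ or row $j-1$ has digit $4$. In both cases $s'(i,j)=1$ for every $i$. Following a diagonal, we see that $s'(i+\ell,j+\ell)=1$ exactly when the letters at $(i,m),\dots,(i+\ell-1,m)$ spell $P$.

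Row $j+\ell$ has digit $4$, so its requirement says that $P$ is not spelled anywhere in band $m$. Every row with digit $4$ is of this form, and the other rows have no requirements. ∎

### 2.6 Final verification

*Proof of Theorem 2.* Let $\mathcal W$ consist of the counters and checkers, and let $\mathcal C$ be the set of their cells. There are at most $320$ ordinary cells and at most $280$ floor cells.

Given a list of words, define $n$ by (1). If some array avoids the list, then Lemmas 7 and 8 provide a sheet of counters and a sheet of checkers with the same floors and digits. Alternating these sheets gives an $n$-regular tiling. By Lemma 5, the set $\mathcal C\cup\{S_n\}$ tiles $\mathbb R^3$ by translations.

Conversely, if $\mathcal C\cup\{S_n\}$ tiles $\mathbb R^3$, then $\mathcal W$ has an $n$-regular tiling by Lemma 5. This tiling contains sheets of both types. Lemma 7 determines the digits, and Lemma 8 then gives an array that avoids the list. The theorem follows from Lemma 6. ∎

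## 3 Applications of Theorem 2

We now cut the tiles into tetrahedra. Since many small tiles lie against each long face of a stick, our tilings are not face to face. So we cannot rule out every way for dihedral angles to add up to $\pi$, and we instead control only the edges that the cutting creates.

### 3.1 Cutting a polyhedron into tetrahedra

Let $P$ be a polyhedron whose faces have been cut into triangles that meet edge to edge. From now on, the vertices and edges of $P$ are those of this triangulation. We assume that *no two edges with a common endpoint are collinear*.

A point $o$ is an *acute center* of $P$ if it lies strictly on the inner side of the plane of every triangle, and $\angle aob<\pi/2$ for every edge $ab$. The acute centers form an open set.

A ray from an acute center can only cross the boundary of $P$ outward. So the tetrahedra $\operatorname{conv}(o,\sigma)$, where $\sigma$ runs over the triangles, form a dissection of $P$. We call them the *pieces*. The *apex* of a piece is $o$. Its three edges through $o$ are *spokes*, and its three faces through $o$ are *fins*.

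In the piece over $\sigma$, let $\theta_{\sigma,a}$ be the dihedral angle at the spoke $oa$, and let $\varphi_{\sigma,ab}$ be the dihedral angle at the edge $ab$. For each vertex $a$ we have $\sum_{\sigma\ni a}\theta_{\sigma,a}=2\pi$.

Let $\mathcal A\subset(0,2\pi)$ be a finite set. An acute center is *generic for $\mathcal A$* if the following hold.

- **(G1)** Consider a formal sum, with repetitions allowed, whose terms are angles $\theta$, angles $\varphi$ and elements of $\mathcal A$. If its value is $2\pi$ and one of its terms is $\theta_{\sigma,a}$, then it is the sum $\sum_{\sigma'\ni a}\theta_{\sigma',a}$.
- **(G2)** If $ab$ and $ac$ are different edges, then $\angle aob\ne\angle aoc$.

**Lemma 9.** *If $P$ has an acute center, then it has a rational acute center that is generic for $\mathcal A$. One can be computed if $P$ has rational vertices and $\mathcal A$ consists of $\pi$ and the dihedral angles of given rational polyhedra.*

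*Proof.* Let $U$ be an open ball whose closure consists of acute centers. The dihedral angles of the pieces are real-analytic functions of $o\in U$, and they have a common positive lower bound. So only finitely many formal sums are relevant to (G1). A sum that is not constant on $U$ equals $2\pi$ only on a nowhere dense closed set.

Consider instead a sum $\Sigma$ that is constant on $U$. Let $\nu_{\sigma,a}$ and $\mu_{\sigma,ab}$ be the multiplicities of $\theta_{\sigma,a}$ and $\varphi_{\sigma,ab}$ in $\Sigma$. We claim that $\nu_{\sigma,a}$ does not depend on $\sigma$.

Let $\sigma=abc$. At the vertex $a$, the piece over $\sigma$ determines a spherical triangle with angles $\theta_{\sigma,a}$, $\varphi_{\sigma,ab}$ and $\varphi_{\sigma,ac}$. The side opposite to $\theta_{\sigma,a}$ has length $\angle bac$, which does not depend on $o$. Differentiating the spherical law of cosines for angles gives
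$$d\theta_{\sigma,a}=-\cos\angle oab\;d\varphi_{\sigma,ab}-\cos\angle oac\;d\varphi_{\sigma,ac}.$$

For each edge $ab$, let $\sigma$ and $\sigma'$ be its two triangles, in some order. The sum $\varphi_{\sigma,ab}+\varphi_{\sigma',ab}$ is constant, so we can set $\omega_{ab}=d\varphi_{\sigma,ab}=-d\varphi_{\sigma',ab}$. Up to sign, $\omega_{ab}$ is the differential of the angular coordinate around the line $ab$. It extends analytically to the complement of that line, and its norm is the reciprocal of the distance to the line. We obtain
$$0=d\Sigma=\sum_{ab}H_{ab}\,\omega_{ab}, \tag{2}$$
where
$$H_{ab}=(\mu_{\sigma,ab}-\mu_{\sigma',ab})-(\nu_{\sigma,a}-\nu_{\sigma',a})\cos\angle oab-(\nu_{\sigma,b}-\nu_{\sigma',b})\cos\angle oba.$$
The right side of (2) is analytic on the complement of the lines spanned by the edges. This complement is connected, so the right side vanishes on all of it.

Fix an edge $ab$ and let $\lambda$ be its line. Let $o$ tend to a point $q\in\lambda$ that is not a vertex and lies on none of the other lines. The terms of (2) from edges outside $\lambda$ stay bounded. The forms belonging to edges in $\lambda$ are all equal to $\pm\omega_{ab}$, and their norms tend to infinity. Therefore
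$$\sum_{a'b'\subset\lambda}\pm H_{a'b'}(q)=0,$$
with signs that do not depend on $q$.

Now compare a point $q$ just before $a$ with a point $q$ just after $a$. The value of $\cos\angle qab$ changes from $-1$ to $1$. No other cosine in the sum changes, because no other edge in $\lambda$ ends at $a$. Hence $\nu_{\sigma,a}=\nu_{\sigma',a}$. Going around $a$ proves the claim.

So if a constant sum contains $\theta_{\sigma,a}$, then it contains all the angles around $oa$, and these already add up to $2\pi$. Such a sum cannot violate (G1).

For (G2), the function $\cos\angle aob-\cos\angle aoc$ is analytic away from $a$, $b$ and $c$. It is nonzero when $o$ is the midpoint of $ab$, since $c$ is not on the line $ab$. So its zero set is nowhere dense.

We have excluded finitely many nowhere dense closed subsets of $U$, so a rational point remains. To compute one, test the rational points in turn. All the angles involved have computable algebraic sines and cosines. Whether a sum of them is a multiple of $2\pi$ can therefore be decided exactly, and a numerical estimate identifies the multiple. ∎

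**Lemma 10.** *Let $\mathcal Q$ be a finite set of polyhedra, and let $\mathcal A$ consist of $\pi$ and their dihedral angles. Cut $P$ into pieces from an acute center that is generic for $\mathcal A$. Then $\mathcal Q$ and the pieces tile $\mathbb R^3$ if and only if $\mathcal Q\cup\{P\}$ does.*

*Proof.* Any tiling by $\mathcal Q\cup\{P\}$ can be cut up. For the converse, consider a tiling by $\mathcal Q$ and the pieces. Write $(\sigma,g)$ for the label of a tile that is the image of the piece over $\sigma$ under the isometry $g$.

Apply the wedge rule and (G1) to a spoke $g(oa)$ of such a tile. At all but finitely many points of the spoke, the surrounding tiles are pieces, one for each triangle containing $a$, and each of them contains the point in its own copy of $oa$. In particular:

$(*)$ *No segment of a spoke lies in the relative interior of a face of another tile.*

Let $T$ be a tile with label $(\sigma,g)$, and let $F=OAB$ be its fin $g(oab)$. Call $F$ *tight* if the tiling contains a tile with label $(\sigma',g)$, where $\sigma'$ is the other triangle containing $ab$. Otherwise, call $F$ *loose*. We will show that every fin is tight.

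Along a short initial segment of $OA$, a single tile $T'$ lies next to $T$ on the other side of $F$. It has a label $(\sigma',g')$ with $a\in\sigma'\ne\sigma$, and its spoke $g'(oa)$ contains this segment. One of its fins, say $F'=g'(oac)$, lies in the plane of $F$ and on the same side of the line $OA$ as $F$.

The point $O$ must be an endpoint of $g'(oa)$. Otherwise, the spoke $OB$ would start into the relative interior of $F'$, contradicting $(*)$. Since $g'(oa)$ and $OA$ have the same length, they coincide. There are two cases.

- *The apex of $T'$ is $O$.* If $F$ and $F'$ had different angles at $O$, then the other spoke of the narrower fin would start into the wider fin, contradicting $(*)$. So $c=b$ by (G2), and $\sigma'$ is the other triangle containing $ab$. The isometries $g$ and $g'$ agree on $o$, $a$ and $b$. The pieces over $\sigma$ and $\sigma'$ lie on opposite sides of the plane $oab$, and $T$ and $T'$ lie on opposite sides of the plane $OAB$. Hence $g'=g$, and $F$ is tight.
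- *The apex of $T'$ is $A$.* Then $F'$ is loose. Indeed, if $F'$ were tight, then the only tile lying against it would have apex $A$, but $T$ lies against it and has apex $O$.

So along each of the two spokes of a loose fin, there lies another loose fin whose apex is at the opposite end of that spoke.

Suppose that a loose fin exists. By repeatedly moving to the other spoke, we obtain an infinite sequence of coplanar loose fins
$$F_i=V_{i-1}V_iV_{i+1}\qquad(i\ge0),$$
where $F_i$ has apex $V_i$. The fins $F_i$ and $F_{i+1}$ lie on the same side of their common spoke $V_iV_{i+1}$, and their tiles lie on opposite sides of the plane. Let $\alpha_i$, $\gamma_i$ and $\beta_i$ be the angles of $F_i$ at $V_{i-1}$, $V_i$ and $V_{i+1}$.

The tiles of $F_{i-1}$ and $F_{i+1}$ lie on the same side of the plane. They are different tiles, since their apexes differ. So $F_{i-1}$ and $F_{i+1}$ do not overlap. Both have a corner at $V_i$, and these corners open into the angle of $F_i$ from its two sides. It follows that
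$$\beta_{i-1}+\alpha_{i+1}\le\gamma_i.$$
Summing over $1\le i\le m$ gives
$$\sum_{i=1}^m\gamma_i\ \ge\ \sum_{i=2}^{m-1}(\alpha_i+\beta_i)\ =\ \sum_{i=2}^{m-1}(\pi-\gamma_i).$$
Since $o$ is an acute center, there is a constant $\gamma<\pi/2$ with $\gamma_i\le\gamma$ for all $i$. So $m\gamma\ge(m-2)(\pi-\gamma)$, which fails for large $m$. This shows that every fin is tight.

Any two triangles of $P$ are joined by a chain of adjacent triangles. So if one label $(\sigma,g)$ occurs in the tiling, then $(\sigma',g)$ occurs for every triangle $\sigma'$. Merging the pieces that have the same $g$ gives a tiling by $\mathcal Q\cup\{P\}$. ∎

### 3.2 Cutting the cells and the stick

**Lemma 11.** *The ordinary cells, the floor cells and the stick have triangulations with $76$, $124$ and $38$ triangles, respectively. These triangulations have rational vertices, have no two collinear edges with a common endpoint, and admit acute centers.*

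*Proof.* We start with the cells, for which we add no vertices. Cut each quadrilateral face that is not a main face along a diagonal.

Each main face is a polygon with a small triangular hole, and is star-shaped about each corner of the hole once the hole is filled in. For each side of the hole, choose the outer vertex whose direction from the center of the face is closest to the outward normal of that side. Join this vertex to both ends of the side. The three chosen vertices divide the outer boundary into three arcs. Join the vertices of each arc to the corner of the hole that faces it.

The keys contribute $24$ vertices, so a cell has $40$ or $64$ vertices. By Euler's formula, it has $76$ or $124$ triangles.

The edges at the tip of a key are not collinear. By (K2), an edge that ends at a corner of the base of a key is not collinear with any adjacent edge. It remains to consider pairs of edges between vertices of the core. An extreme point of the core cannot lie between two other vertices of the core. The only vertices that are not extreme are those symmetric to $(1,1-2\varepsilon,1-\varepsilon)$. At that point, the edges in question have directions among
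$$(0,-2,1),\quad(0,1,0),\quad(-1,1,0),\quad(-4,2,1),$$
and no two of these are parallel.

The origin is strictly on the inner side of every face of the core. The same holds for the faces of the spikes and dents, since the origin lies on the axis of each key, behind the base of a spike and beyond the tip of a dent.

An edge between vertices of the core joins points within $5\varepsilon$ of equal or adjacent corners of the cube, so it subtends less than $72^\circ$ at the origin. An edge from a key to a vertex of the core subtends less than $62^\circ$, and an edge of a key subtends less than $12^\circ$. So the origin is an acute center.

Now consider the stick. In each of the five faces of the lower bevel, add a rational vertex very close to the average of the four corners, but not on a diagonal. Join it to the four corners. Cut each of the other nine faces along a diagonal. This gives $38$ triangles. No two adjacent edges are collinear, since the original vertices are extreme points and the new ones avoid the diagonals.

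Take $o=(0,0,1-\varepsilon/2)$. Relative to $o$, and in units of $\varepsilon$, the vertices are as follows.

| Vertices | Coordinates |
|---|---|
| Lower end | $(\pm2,0,-\frac12)$, $(0,\pm2,-\frac12)$ |
| Bottom of the shaft | $(\pm4,0,\frac12)$, $(0,\pm4,\frac12)$ |
| Added vertices, approximately | $(0,0,-\frac12)$, $(\pm\frac32,\pm\frac32,0)$ |
| All others | $\lvert x\rvert+\lvert y\rvert\le4$ and $z\ge2000$ |

The two endpoints of every edge have positive inner product. Since $o$ is an interior point of a convex polyhedron, it is an acute center. ∎

*Proof of Theorem 1.* Start with $\mathcal C\cup\{S_n\}$, and cut up the cells one at a time. At each step, let $\mathcal Q$ consist of all the other current prototiles, and use Lemmas 9 and 11 to choose a rational generic center. By Lemma 10, no step changes whether the set tiles.

The dihedral angles of $S_n$ do not depend on $n$, so the same centers work for every $n$. We obtain a fixed set $\mathcal T$ of at most
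$$320\cdot76+280\cdot124=59040$$
tetrahedra such that $\mathcal T\cup\{S_n\}$ tiles if and only if $\mathcal C\cup\{S_n\}$ does. By Theorem 2, this proves the version with one varying convex polyhedron.

Finally, given $n$, use Lemma 9 to compute a generic center for $S_n$, and apply Lemma 10 with $\mathcal Q=\mathcal T$. This replaces the stick by $38$ tetrahedra, for a total of at most $59078$. ∎

### 3.3 Translational tiling

*Proof of Theorem 3.* If the list of words can be avoided, then $\mathcal C\cup\{S_n\}$ tiles by translations, and hence so do its pieces. If the list cannot be avoided, then the pieces do not tile even with arbitrary isometries. This proves the case $D=3$.

For $D>3$, replace each tetrahedron $T$ by $T\times[0,1]^{D-3}$. A translational tiling of $\mathbb R^3$ extends to one of $\mathbb R^D$. Conversely, given a translational tiling of $\mathbb R^D$, choose $w\in\mathbb R^{D-3}$ outside the boundaries of the countably many translated cubes that occur as second factors. The slice $\mathbb R^3\times\{w\}$ is then tiled by translates of the tetrahedra. ∎

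### 3.4 Large patches that do not extend

One motivation given in [7] for fixing the number of convex prototiles is Heesch's problem, which asks how far a set that does not tile can get toward a tiling. The usual argument (see [9]) shows that there is no limit.

**Corollary 12.** *For every $R$, there is a set of at most $60000$ tetrahedra, with largest diameter $\Delta$, that does not tile $\mathbb R^3$ but has non-overlapping copies covering a ball of radius $R\Delta$.*

*Proof.* Suppose that this fails for some $R$, which we may take to be an integer. Then such a set tiles if and only if it can cover a ball of radius $R\Delta$. Comparing volumes gives a computable bound on the number of tiles that meet the ball. The existence of a covering is therefore a first-order statement about real numbers, which is decidable by Tarski's theorem. This contradicts Theorem 1. ∎

## 4 Conclusion

We have not tried to make the number $60000$ small. It would be interesting to know the least number of convex polyhedra for which tiling space is undecidable, and in particular whether one is enough.

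Our construction does not carry over to the plane. There, a straight stick separates the tiles on its two sides, and the cells can no longer pass information around it.

## 5 AI statement

This paper was written by an AI system. Its proofs have not been checked with a proof assistant.
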